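\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Mmin}{M_{\min}}
\newcommand{\ov}{\mathrm{overlap}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqd}{\overset{d}{=}}

\title{The Planted Matching Problem:\\ A Short Proof of the Overlap Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A perfect matching is hidden in $K_{n,n}$ by giving its edges exponential weights of rate $\lambda$, while the other edges have rate $1/n$. Moharrami, Moore, and Xu proved that for $\lambda<4$ the minimum-weight perfect matching recovers, in expectation, a limiting fraction $\alpha(\lambda)<1$ of the hidden edges, determined by the unique solution of four differential equations. We give a short self-contained proof, including existence and uniqueness of that solution, and strengthen the conclusion to convergence in probability. We allow vertices to stay unmatched at a price, as W\"astlund did in the un-planted model, and shift the planted weights slightly up or down. The two resulting problems can be solved locally, and a single inequality traps the true overlap between their overlaps. No matching on an infinite tree is needed.
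\end{abstract}

\section{Introduction}

Fix a perfect matching $M^*$ of the complete bipartite graph $K=K_{n,n}$, and call its edges \emph{planted}. Give the edges independent exponential weights $w_e$, of rate $\lambda$ on the planted edges and of rate $1/n$ on the others. An observer who sees only the weights can estimate $M^*$ by $\Mmin$, the perfect matching that minimizes $w(M)=\sum_{e\in M}w_e$. We measure the quality of a matching $M$, perfect or not, by
\[
\ov(M)=\frac1n\,|M\cap M^*| .
\]

Chertkov et al.~\cite{CKKVZ} introduced models of this kind in order to follow particles from one image to the next. Moharrami, Moore, and Xu~\cite{MMX} found a phase transition at $\lambda=4$: the expected overlap of $\Mmin$ tends to $1$ if $\lambda\ge4$, and to an explicit constant $\alpha(\lambda)<1$ if $\lambda<4$. Ding, Wu, Xu, and Yang~\cite{DWXY} later showed that no estimator has a better threshold.

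The case $\lambda\ge4$ is a short first-moment calculation. The formula for $\lambda<4$ is the main theorem of~\cite{MMX}, and its proof extends Aldous' solution of the random assignment problem~\cite{A92,A01}. It solves a system of ordinary differential equations (ODEs) by shooting, and builds from the solution an involution invariant matching on an infinite tree. It then shows that this matching is optimal and that no other one is. Finally it returns to $K_{n,n}$ by rounding a nearly doubly stochastic matrix and repairing the resulting partial matching. Aldous' scheme is also the route taken for sparse graphs by Enriquez, Liu, M\'enard, and Perchet~\cite{ELMP}, and for a sparse planted model by Chen, Dhara, and Lonkar~\cite{CDL}.

We prove the following without any of these steps.
\begin{itemize}
\item Theorem~\ref{thm:main} is the overlap formula of~\cite[Theorem~2]{MMX}, together with existence and uniqueness for the ODEs. It holds for every $0<\lambda<4$, and gives convergence of the overlap itself as well as of its mean.
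\item Corollary~\ref{cor:weight} is the formula of~\cite[Corollary~1]{MMX} for the weight of $\Mmin$.
\item Proposition~\ref{prop:perfect} deduces almost perfect recovery for $\lambda\ge4$ from the fact that the ODEs then have no solution. The fifth open question of~\cite{MMX} asks whether this can be done.
\end{itemize}

We work with a \emph{diluted} problem, in which a vertex may stay unmatched at price $\theta$ and each planted edge costs an extra $h$. Only a sparse set of edges matters there, and a recursion of bounded depth computes the overlap to any accuracy. Linear programming duality shows that for large $\theta$, dilution hardly changes the optimal cost. Comparing costs for small $h$ of both signs then bounds $\ov(\Mmin)$ from both sides; this is inequality~\eqref{eq:key}, and it replaces the uniqueness theory on the infinite tree. The solution of the ODEs appears as the limit $\theta\to\infty$, $h\to0$, and a maximum principle shows that it is unique.

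Several ingredients are borrowed. The diluted problem and its recursion come from W\"astlund~\cite{W}. Bounding such a recursion by its odd and even truncations goes back to Gamarnik, Nowicki, and Swirszcz~\cite{GNS}. The identity that makes these bounds meet is a two-type version of one used by Parisi and W\"astlund~\cite{PW}; Kang and Liu~\cite{KL} use an invariant for the same purpose on Galton--Watson trees with i.i.d.\ weights. Salez~\cite{S} and Chen et al.~\cite{CDL} obtain solutions of distributional equations as limits of truncated ones. Our use of expansion follows Talagrand~\cite{T} and Frieze and Sorkin~\cite{FS}, and reading off an observable from a small external field is a standard device of statistical mechanics. The ODEs, their conservation law, the substitution $U=F/V$, the non-existence argument for $\lambda\ge4$, and the integral formulas are due to~\cite{MMX}. Our contribution is the reduction of the planted overlap to the diluted problem, and the short existence and uniqueness proofs. Everything is proved below, apart from textbook facts and the duality theorem for the assignment problem, which we state in Appendix~\ref{app:cost}.

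\section{The limiting overlap and weight when $\lambda<4$}\label{sec:main}

The ODEs, for functions $F,G,V,W$ on $\R$, are
\begin{equation}\label{eq:ode}
\begin{aligned}
F'&=(1-F)(1-G)V, &\qquad V'&=\lambda(V-F),\\
G'&=-(1-F)(1-G)W, &\qquad W'&=\lambda(G-W),
\end{aligned}
\end{equation}
subject to
\begin{equation}\label{eq:bc}
\begin{gathered}
(F,G,V,W)(-\infty)=(0,1,0,1),\qquad (F,G,V,W)(+\infty)=(1,0,1,0),\\
0\le F,G\le1,\qquad 0<V,W\le1 .
\end{gathered}
\end{equation}
A translate of a solution is a solution, so uniqueness requires a normalization. In~\cite{MMX} it is supplied by the definitions $G(x)=F(-x)$ and $W(x)=V(-x)$. We ask only that $V(0)=W(0)$, and call such a solution \emph{centered}.

\begin{theorem}\label{thm:main}
Let $0<\lambda<4$. Then \eqref{eq:ode}--\eqref{eq:bc} has exactly one centered solution, and it satisfies $G(x)=F(-x)$ and $W(x)=V(-x)$. As $n\to\infty$, $\ov(\Mmin)$ converges in $L^1$, hence in expectation and in probability, to
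\[
\alpha(\lambda)=1-2\int_0^\infty(1-F(x))(1-G(x))V(x)W(x)\dd x<1 .
\]
\end{theorem}

\begin{corollary}\label{cor:weight}
Let $0<\lambda<4$. Put $f=(1-F)(1-G)V$ and $g=(1-F)[(1-G)VW-\lambda(G-W)]$. Then $\frac1n\E\,w(\Mmin\cap M^*)\to\beta_p$ and $\frac1n\E\,w(\Mmin\setminus M^*)\to\beta_u$, where
\begin{align*}
\beta_p&=\int_{\R}f(x)\int_0^\infty\lambda t\,\e^{-\lambda t}\,(1-F(t-x))\dd t\dd x,\\
\beta_u&=\int_{\R}g(x)\int_0^\infty t\,(1-F(t-x))\,W(t-x)\dd t\dd x .
\end{align*}
\end{corollary}

We first define the diluted problem. For $\theta>0$ and any matching $M$ of $K$, let
\[
c_\theta(M)=w(M)+\theta\cdot\#\{\text{vertices not covered by }M\},
\qquad
\Delta_\theta=\frac1n\Big(w(\Mmin)-\min_M c_\theta(M)\Big)\ge0 .
\]
For $h\in\R$, let $M_{\theta,h}$ be the almost surely unique minimizer of $c_\theta(M)+h|M\cap M^*|$. Since $\Mmin$ is one of the candidates,
\begin{equation}\label{eq:key}
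h\,\big(\ov(M_{\theta,h})-\ov(\Mmin)\big)\le\frac1n\big(w(\Mmin)-c_\theta(M_{\theta,h})\big)\le\Delta_\theta .
\end{equation}

We use four lemmas, proved in the appendices. The first solves the diluted problem, and the second bounds the error in~\eqref{eq:key}. Throughout, $\eta$ is exponential with rate $\lambda$ and a tilde denotes an independent copy. The variables $\eta,X,Y,\ldots$ in any one formula are taken to be independent.

\begin{lemma}\label{lem:diluted}
Fix $\lambda,\theta>0$ and $h\in\R$. There are bounded random variables $X,Y\le\theta$ satisfying
\begin{equation}\label{eq:rde}
\begin{aligned}
\P[X>x]&=\exp\Big(-\int_{-x}^\infty\P[Y>z]\dd z\Big) &&(x<\theta),\\
\P[Y>x]&=\P[X>x]\;\P[\eta+h-X>x] &&(x\in\R),
\end{aligned}
\end{equation}
such that the following hold as $n\to\infty$.
\begin{enumerate}
\item[(a)] $\ov(M_{\theta,h})$ converges in $L^1$ to $\alpha_{\theta,h}:=\P[\eta+h<X+\tilde X]$.
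\item[(b)] If $h=0$, then $\frac1n\E\,w(M_{\theta,0}\cap M^*)$ and $\frac1n\E\,w(M_{\theta,0}\setminus M^*)$ converge respectively to
\begin{equation}\label{eq:weights}
\int_0^\infty\lambda t\,\e^{-\lambda t}\,\P[X+\tilde X>t]\dd t
\qquad\text{and}\qquad
\int_0^\infty t\,\P[Y+\tilde Y>t]\dd t .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:cost}
There is a function $\eps(\theta)>0$, tending to $0$ as $\theta\to\infty$, such that $\limsup_n\E\,\Delta_\theta\le\eps(\theta)$ for all $\lambda,\theta>0$.
\end{lemma}

The other two lemmas identify the limit of $X$ as the dilution is removed. We let the rate vary in Lemma~\ref{lem:limit} only for the sake of Corollary~\ref{cor:weight}.

\begin{lemma}\label{lem:unique}
The system \eqref{eq:ode}--\eqref{eq:bc} has at most one centered solution. If $\lambda\ge4$, it has no solution.
\end{lemma}

\begin{lemma}\label{lem:limit}
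Let $(\lambda_j,\theta_j,h_j)\to(\lambda,\infty,0)$ with $\lambda>0$. Let $X_j,Y_j$ be given by Lemma~\ref{lem:diluted} for these parameters, and put $F_j(x)=\P[X_j\le x]$.
\begin{enumerate}
\item[(a)] If $\lambda<4$, then a centered solution exists and $F_j\to F$ pointwise. This solution satisfies $G(x)=F(-x)$ and $V(x)=W(-x)=\E F(x+\eta)$.
\item[(b)] If $\lambda\ge4$, then $F_j\to0$ pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:unique} and~\ref{lem:limit} give the claims about the ODEs. For $h>0$, applying~\eqref{eq:key} to $h$ and to $-h$ gives
\[
\ov(M_{\theta,h})-\Delta_\theta/h\;\le\;\ov(\Mmin)\;\le\;\ov(M_{\theta,-h})+\Delta_\theta/h .
\]
Take $h=\sqrt{\eps(\theta)}$. By Lemmas~\ref{lem:diluted} and~\ref{lem:cost}, for every constant $a$,
\begin{equation}\label{eq:squeeze}
\limsup_{n\to\infty}\E\,|\ov(\Mmin)-a|\le|\alpha_{\theta,h}-a|+|\alpha_{\theta,-h}-a|+\sqrt{\eps(\theta)} .
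\end{equation}
Now let $X$ have distribution function $F$, and choose $a=\P[\eta<X+\tilde X]$. Since $\eta$ has no atoms, Lemma~\ref{lem:limit}(a) gives $\alpha_{\theta,\pm h}\to a$ as $\theta\to\infty$. So the left side of~\eqref{eq:squeeze} is zero. Finally,
\[
1-a=\E F(\eta-X)=\E\,W(X)=\int_{\R}(1-F)(1-G)VW\dd x .
\]
The integrand is even, so $a=\alpha(\lambda)$. Since $W>0$, we have $\E\,W(X)>0$ and $a<1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weight}]
Take parameters as in Lemma~\ref{lem:limit} with $h_j=0$. The laws of $X_j$ converge to the law with density $F'=f$. By~\eqref{eq:rde}, $\P[Y_j>x]\to(1-F(x))W(x)$, which is the tail of the law with density $g$. Choose $x_0$ where this tail exceeds $1/2$. For large $j$, \eqref{eq:rde} gives
\[
\P[Y_j>x]\le\P[X_j>x]\le\e^{-(x+x_0)/2}\qquad\text{for all }x .
\]
By dominated convergence, the two integrals~\eqref{eq:weights} therefore tend to $\beta_p$ and $\beta_u$.

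Since $w=2c_{\theta/2}-c_\theta$ and $c_\theta(M_{\theta,0})\le w(\Mmin)$, we have
\[
w(\Mmin)-2n\Delta_{\theta/2}\le w(M_{\theta,0})\le w(\Mmin).
\]
Letting $n\to\infty$ and then $\theta\to\infty$ gives $\frac1n\E\,w(\Mmin)\to\beta_p+\beta_u$.

To separate the two terms, let $N_s$ minimize $c_\theta(M)+s\,w(M\cap M^*)$, where $|s|<1$. As in~\eqref{eq:key},
\[
s\,\big(w(N_s\cap M^*)-w(\Mmin\cap M^*)\big)\le n\Delta_\theta .
\]
Multiplying the planted weights by $1+s$ produces the model with rate $\lambda/(1+s)$, and $N_s$ is its matching $M_{\theta,0}$. Take $s=\pm\sqrt{\eps(\theta)}$, and let $n\to\infty$ and then $\theta\to\infty$. By the first paragraph $\frac1n\E\,w(N_s\cap M^*)\to\beta_p$ for both signs, and so $\frac1n\E\,w(\Mmin\cap M^*)\to\beta_p$.
\end{proof}

\section{Almost perfect recovery from the ODEs when $\lambda\ge4$}

The same lemmas cover the other phase, though without the error rates that the first-moment argument of~\cite{MMX} provides.

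\begin{proposition}\label{prop:perfect}
If $\lambda\ge4$, then $\E\,\ov(\Mmin)\to1$.
\end{proposition}

\begin{proof}
The derivation of~\eqref{eq:squeeze} holds for every $\lambda$. By Lemma~\ref{lem:limit}(b), $X_j\to+\infty$ in probability, so $\alpha_{\theta,\pm h}\to1$ as $\theta\to\infty$. Take $a=1$.
\end{proof}

\section{Open questions}

\begin{enumerate}
\item Theorem~\ref{thm:main} shows that the variance of the overlap tends to zero. It is conjectured in~\cite{MMX} to be $O(1/n)$. Our argument sends $n$ to infinity before $\theta$, and gives no rate. Can the two limits be taken together?
\item Lemmas~\ref{lem:unique} and~\ref{lem:limit} rest on the equation $V'=\lambda(V-F)$, which is special to exponential planted weights. Is there an equally short argument for other distributions?
\end{enumerate}

\begin{thebibliography}{99}
\small
\bibitem{A92} D.~Aldous. Asymptotics in the random assignment problem. \emph{Probab. Theory Related Fields} 93 (1992), 507--534.
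\bibitem{A01} D.~Aldous. The $\zeta(2)$ limit in the random assignment problem. \emph{Random Structures Algorithms} 18 (2001), 381--418.
\bibitem{CDL} Z.~Chen, S.~Dhara, and A.~Lonkar. Improved recovery of planted spanning trees and perfect matchings via noisy maximum likelihood. arXiv:2612.03335, 2026.
\bibitem{CKKVZ} M.~Chertkov, L.~Kroc, F.~Krzakala, M.~Vergassola, and L.~Zdeborov\'a. Inference in particle tracking experiments by passing messages between images. \emph{Proc. Natl. Acad. Sci. USA} 107 (2010), 7663--7668.
\bibitem{DWXY} J.~Ding, Y.~Wu, J.~Xu, and D.~Yang. The planted matching problem: sharp threshold and infinite-order phase transition. \emph{Probab. Theory Related Fields} (2023). arXiv:2103.09383.
\bibitem{ELMP} N.~Enriquez, M.~Liu, L.~M\'enard, and V.~Perchet. Optimal unimodular matching. arXiv:2407.03141, 2024.
\bibitem{FS} A.~Frieze and G.~B. Sorkin. The probabilistic relationship between the assignment and asymmetric traveling salesman problems. \emph{SIAM J. Comput.} 36 (2007), 1435--1452.
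\bibitem{GNS} D.~Gamarnik, T.~Nowicki, and G.~Swirszcz. Maximum weight independent sets and matchings in sparse random graphs. Exact results using the local weak convergence method. \emph{Random Structures Algorithms} 28 (2006), 76--106.
\bibitem{KL} M.~Kang and M.~Liu. Uniqueness and locality of the ground state of the disordered monomer-dimer models on independently weighted unimodular Bienaym\'e--Galton--Watson trees. arXiv:2603.19003, 2026.
\bibitem{MMX} M.~Moharrami, C.~Moore, and J.~Xu. The planted matching problem: phase transitions and exact results. \emph{Ann. Appl. Probab.} 31 (2021), 2663--2720. Numbering follows arXiv:1912.08880.
\bibitem{PW} G.~Parisi and J.~W\"astlund. Mean field matching and TSP in pseudo-dimension 1. arXiv:1801.00034.
\bibitem{S} J.~Salez. The M\'ezard--Parisi equation for matchings in pseudo-dimension $d>1$. arXiv:1409.2813, 2014.
\bibitem{Sch} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
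\bibitem{T} M.~Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. IH\'ES} 81 (1995), 73--205.
\bibitem{W} J.~W\"astlund. Replica symmetry of the minimum matching. \emph{Ann. of Math.} 175 (2012), 1061--1091.
\end{thebibliography}

\appendix

\section{Message passing in the diluted model: proof of Lemma~\ref{lem:diluted}}

\paragraph{Step 1: The recursion.}
Put $\ell_e=w_e+h$ for planted edges and $\ell_e=w_e$ for the others. For a subgraph $H$ of $K$, let $C(H)$ be the least cost of a matching of $H$, where an edge $e$ costs $\ell_e$ and an uncovered vertex of $H$ costs $\theta$. Let $Z(H,v)=C(H)-C(H-v)$. The vertex $v$ is either uncovered or matched to a neighbor, so
\begin{equation}\label{eq:rec}
Z(H,v)=\min\Big\{\theta,\ \min_{u:\,vu\in H}\big(\ell_{vu}-Z(H-v,u)\big)\Big\}.
\end{equation}
The best matching of $K$ that avoids the edge $e=uv$ costs $C(K-e)$. The best one that uses it costs $\ell_e+C(K-u-v)$. Hence, almost surely,
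\begin{equation}\label{eq:rule}
e\in M_{\theta,h}\iff\ell_e<D_e:=Z(K-e,u)+Z(K-u,v).
\end{equation}
Note that $D_e\le2\theta$, and that $D_e$ is independent of $w_e$.

Set $Z_0\equiv\theta$, and define $Z_{k+1}$ by putting $Z_k$ in the right side of~\eqref{eq:rec}. This operation reverses inequalities, and its output is at most $\theta$. By induction,
\begin{equation}\label{eq:order}
-\theta-|h|\le Z_1\le Z_3\le\cdots\le Z\le\cdots\le Z_2\le Z_0=\theta .
\end{equation}
Define $D_{e,k}$ like $D_e$, with $Z_k$ in place of $Z$. Then $D_e$ lies between $D_{e,k}$ and $D_{e,k+1}$.

\paragraph{Step 2: Fixed depth.}
Call an un-planted edge \emph{light} if its weight is at most $2\theta$. Since $Z_k\le\theta$, the other un-planted edges can be dropped from the recursion. So $D_{e,k}$ is determined by the paths of length at most $k$ that start at $u$ or $v$ and use planted or light edges other than $e$.

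Reveal these paths breadth-first, and suppose that at most $r$ vertices have been found. When we explore the next vertex, a new light edge joins it to a found vertex, or to the planted partner of one, with probability $O(r/n)$. Its edges to the remaining $n-O(r)$ vertices on the other side have independent weights of density $\e^{-t/n}/n$. For fixed $r$, the weights of the light ones therefore converge in total variation to a Poisson process $(\zeta_i)$ of rate $1$ on $[0,2\theta]$.

Consider then the branching process in which every vertex has un-planted children with edge costs $(\zeta_i)$. Every vertex not reached by a planted edge also has one planted child, with edge cost $\eta+h$. The first $k$ generations are almost surely finite, so it suffices to treat bounded $r$. Hence the explorations from $u$ and $v$ converge in total variation to two disjoint independent trees of this kind, cut at depth $k$, whose roots count as reached by $e$.

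On such a tree, let $X^{(k)}$ be the value of $Z_k$ at a root without a planted child, and $Y^{(k)}$ its value at a root with one. Then $X^{(0)}=Y^{(0)}=\theta$ and
\begin{equation}\label{eq:iter}
X^{(k+1)}\eqd\min\Big\{\theta,\ \min_i\big(\zeta_i-Y^{(k)}_i\big)\Big\},\qquad
Y^{(k+1)}\eqd\min\big\{X^{(k+1)},\ \eta+h-X^{(k)}\big\},
\end{equation}
where the $Y^{(k)}_i$ are independent copies of $Y^{(k)}$. As $n\to\infty$, $D_{e,k}$ converges in law to $X^{(k)}+\tilde X^{(k)}$ if $e$ is planted, and to $Y^{(k)}+\tilde Y^{(k)}$ otherwise. For two planted edges $e\ne e'$, the same exploration from all four endpoints shows that $(w_e,D_{e,k})$ and $(w_{e'},D_{e',k})$ are independent in the limit.

\paragraph{Step 3: The upper and lower bounds meet.}
By~\eqref{eq:order}, $X^{(k)}$ and $Y^{(k)}$ have limits in law $X_+,Y_+$ along even $k$ and $X_-,Y_-$ along odd $k$. Their tails $a_\pm(x)=\P[X_\pm>x]$ and $b_\pm(x)=\P[Y_\pm>x]$ vanish for $x\ge\theta$, and satisfy $a_-\le a_+$ and $b_-\le b_+$.

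For $x<\theta$, the number of $i$ with $\zeta_i-Y_i^{(k)}\le x$ is Poisson with mean $\int_{-x}^\infty\P[Y^{(k)}>z]\dd z$. Letting $k\to\infty$ in~\eqref{eq:iter} thus gives
\begin{equation}\label{eq:pm}
a_\pm(x)=\exp\Big(-\int_{-x}^\infty b_\mp(z)\dd z\Big)\quad(x<\theta),\qquad
Y_\pm\eqd\min\{X_\pm,\ \eta+h-X_\mp\}.
\end{equation}
In particular, $X_\pm$ has density $a_\pm(x)b_\mp(-x)$ on $(-\infty,\theta)$, and $b_\pm(x)=a_\pm(x)\,\P[\eta+h-X_\mp>x]$.

We compute $\P[Y_+<\theta]$ according to which term attains the minimum in~\eqref{eq:pm}. Ties have probability zero. If the second term is the smaller, it is automatically below $\theta$. So
\begin{align*}
\P[Y_+<\theta]
&=\P[\eta+h-X_-<X_+]+\int_{-\infty}^\theta a_+(x)\,b_-(-x)\,\P[\eta+h-X_->x]\dd x\\
&=\P[\eta+h<X_++X_-]+\int_{\R}b_+(x)\,b_-(-x)\dd x .
\end{align*}
The last line is unchanged when the subscripts $+$ and $-$ are exchanged, so it also equals $\P[Y_-<\theta]$. Hence $\P[Y_+=\theta]=\P[Y_-=\theta]$. By~\eqref{eq:pm} this says
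\[
\exp\Big(-\int_{-\theta}^\infty b_-\Big)\,\P[\eta+h-X_->\theta]
=\exp\Big(-\int_{-\theta}^\infty b_+\Big)\,\P[\eta+h-X_+>\theta].
\]
All four factors are positive, and each factor on the left is at least the corresponding factor on the right. So the two exponentials are equal, and $b_-=b_+$ almost everywhere on $(-\theta,\infty)$. Now~\eqref{eq:pm} gives $a_-=a_+$, and then $b_-=b_+$, everywhere. Let $X$ and $Y$ have these common laws. They satisfy~\eqref{eq:rde}.

\paragraph{Step 4: Conclusion.}
For a planted edge $e$, Steps 1--3 give
\[
\limsup_{n\to\infty}\E\,|D_e-D_{e,k}|\le2\,\big|\E X^{(k+1)}-\E X^{(k)}\big|\longrightarrow0\qquad(k\to\infty),
\]
and the same holds with $Y$ for an un-planted edge. So the limits found in Step 2, including the joint limit for two planted edges, hold with $D_e,X,Y$ in place of $D_{e,k},X^{(k)},Y^{(k)}$. By~\eqref{eq:rule}, for planted $e\ne e'$,
\[
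\P[e\in M_{\theta,h}]\to\alpha_{\theta,h},\qquad\P[e,e'\in M_{\theta,h}]\to\alpha_{\theta,h}^2 .
\]
By symmetry among the planted edges, the mean of $\ov(M_{\theta,h})$ tends to $\alpha_{\theta,h}$ and its variance tends to $0$. This proves (a). Again by~\eqref{eq:rule}, the two quantities in (b) equal
\[
\int_0^{2\theta}\lambda t\,\e^{-\lambda t}\,\P[D_e>t]\dd t\quad(e\in M^*),\qquad
\frac{n-1}{n}\int_0^{2\theta}t\,\e^{-t/n}\,\P[D_e>t]\dd t\quad(e\notin M^*),
\]
and (b) follows by bounded convergence. \qed

\section{The cost of dilution: proof of Lemma~\ref{lem:cost}}\label{app:cost}

The duality theorem for the assignment problem (Egerv\'ary; see~\cite[Chapter~17]{Sch}) provides real numbers $y_v$ such that $y_u+y_v\le w_{uv}$ for every edge $uv$, with equality on the edges of $\Mmin$. Thus $w(\Mmin)=\sum_vy_v$, while $c_\theta(M)\ge\sum_v\min(y_v,\theta)$ for every matching $M$. Therefore
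\begin{equation}\label{eq:dual}
\Delta_\theta\le\frac1n\sum_v(y_v-\theta)^+ .
\end{equation}
We show that few of the $y_v$ are large.

Let $n\ge\max(16,1/\lambda)$, $m=\lceil n/3\rceil$, and $L_s=\log(\e n/s)$. Then $n/4\le n-2m\le m$, and every edge weight has rate at least $1/n$. Let $\mathcal E$ be the following event: for each $1\le s\le m$, any $s$ vertices on either side and any $n-2s$ vertices on the other are joined by some edge of weight at most $16L_s$. A union bound gives
\[
\P[\mathcal E^c]\le2\sum_{s=1}^m\binom ns\binom n{2s}\e^{-16L_s\,s(n-2s)/n}
\le2\sum_{s=1}^m\e^{3sL_s-4sL_s}\le\frac2n\sum_{s\ge1}s\,\e^{-s}=O(1/n).
\]
We always have $\Delta_\theta\le w(M^*)/n$, which has bounded second moment. By the Cauchy--Schwarz inequality, $\mathcal E^c$ contributes $o(1)$ to $\E\,\Delta_\theta$.

Now assume $\mathcal E$. List the values of $y$ on the left side as $p_1\ge\dots\ge p_n$, and on the right side as $q_1\ge\dots\ge q_n$. Applying $\mathcal E$ to the top $s$ left vertices and the top $n-2s$ right vertices gives
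\begin{equation}\label{eq:pq}
p_s+q_{n-2s}\le16L_s\qquad(s\le m).
\end{equation}
The bottom $n-2s$ left vertices have $y\le p_{2s}$. Weights are nonnegative, so their partners in $\Mmin$ have $y\ge-p_{2s}$. Hence $q_{n-2s}\ge-p_{2s}$, and
\begin{equation}\label{eq:double}
p_s\le p_{2s}+16L_s\qquad(s\le m).
\end{equation}

We may add a constant to $y$ on one side and subtract it on the other, so assume that $p_m=q_m$. Since $q_m\le q_{n-2m}$, \eqref{eq:pq} gives $p_m\le8L_m<17$. From any index $s$, at most $\log_2(n/s)\le2(L_s-1)$ doublings lead to an index of at least $m$. So~\eqref{eq:double} gives
\[
p_s\le17+32L_s(L_s-1)\le32L_s^2\qquad(1\le s\le n),
\]
and by symmetry the same bound holds for $q_s$. By~\eqref{eq:dual}, on $\mathcal E$,
\[
\Delta_\theta\le\frac2n\sum_{s=1}^n(32L_s^2-\theta)^+\le2\int_0^1\big(32\log^2(\e/t)-\theta\big)^+\dd t=:\eps(\theta).
\]
This is positive, and it tends to $0$ because $\log^2(\e/t)$ is integrable on $(0,1)$. \qed

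\section{Analysis of the ODEs}

\subsection{Uniqueness: proof of Lemma~\ref{lem:unique}}

For any solution, $FW+GV-VW$ has derivative zero by~\eqref{eq:ode} and vanishes at $+\infty$. So it is identically zero. With $U=F/V$ we therefore have $F=UV$ and $G=(1-U)W$, and~\eqref{eq:ode} gives
\begin{equation}\label{eq:U}
(\log V)'=\lambda(1-U),\qquad(\log W)'=-\lambda U,\qquad U'=(1-F)(1-G)-\lambda U(1-U).
\end{equation}
In particular, a centered solution has $V(x)=\e^{\lambda x}W(x)$.

Given two centered solutions, put $\rho=V_1/V_2=W_1/W_2$. The first expression tends to $1$ at $+\infty$, and the second tends to $1$ at $-\infty$. Suppose $\rho\not\equiv1$. After exchanging the solutions if necessary, $\rho$ attains a maximum greater than $1$. At that point $(\log\rho)'=\lambda(U_2-U_1)$ vanishes, so $F_1=\rho F_2$ and $G_1=\rho G_2$, and by~\eqref{eq:U},
\[
(\log\rho)''=\lambda\big[(1-F_2)(1-G_2)-(1-\rho F_2)(1-\rho G_2)\big].
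\]
Here $F_2,G_2\in[0,1/\rho]$, and they are not both zero because $F_2/V_2+G_2/W_2=1$. So $(\log\rho)''>0$, which is impossible at a maximum. Hence $V_1=V_2$ and $W_1=W_2$, and these determine $F=V-V'/\lambda$ and $G=W+W'/\lambda$.

For the second claim, note that $U=F/V=1-G/W$ runs from $0$ at $-\infty$ to $1$ at $+\infty$. At the first point where $U=1/2$ we have $U'\ge0$ and $F=V/2>0$. There~\eqref{eq:U} gives $0\le U'<1-\lambda/4$. So a solution can exist only if $\lambda<4$. \qed

\subsection{Existence: proof of Lemma~\ref{lem:limit}}

Let $\eta_j=\lambda\eta/\lambda_j$, which is exponential with rate $\lambda_j$, and put
\[
V_j(x)=\E F_j(x+\eta_j)=\lambda_j\e^{\lambda_jx}\int_x^\infty\e^{-\lambda_jt}F_j(t)\dd t .
\]
Then $V_j$ is positive, continuous and nondecreasing, $F_j\le V_j\le1$, and $\e^{-\lambda_jx}V_j(x)$ is nonincreasing. By~\eqref{eq:rde}, $F_j$ is continuous below $\theta_j$, it vanishes at $-\theta_j$, and $\P[Y_j>x]=(1-F_j(x))V_j(h_j-x)$. Differentiating, we find that for $|x|<\theta_j$,
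\begin{equation}\label{eq:Fj}
F_j'(x)=(1-F_j(x))(1-F_j(-x))\,V_j(x+h_j),\qquad V_j'(x)=\lambda_j\big(V_j(x)-F_j(x)\big).
\end{equation}

Thus $0\le F_j'\le1$ on this interval. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which $F_j$ converges locally uniformly to a continuous nondecreasing $F:\R\to[0,1]$. Fix such a limit, and put
\[
V(x)=\E F(x+\eta),\qquad G(x)=F(-x),\qquad W(x)=V(-x).
\]
By bounded convergence, $V_j(x)$ and $V_j(x+h_j)$ tend to $V(x)$. Passing to the limit in the integrated form of~\eqref{eq:Fj} gives the first line of~\eqref{eq:ode}, and replacing $x$ by $-x$ gives the second. It remains to check~\eqref{eq:bc}.

\medskip\noindent\emph{Claim 1: if $F\not\equiv0$, then $(F,G,V,W)$ is a centered solution.}
In this case $V$ and $W$ are positive everywhere, and $V(0)=W(0)$. For $x\ge0$ we have $F'(x)\ge(1-F(+\infty))^2\,V(0)$. Since $F$ is bounded, this forces $F(+\infty)=1$. Next, $V_j$ is nondecreasing, so~\eqref{eq:Fj} gives $F_j'(-t)\le F_j'(t)$ for $0\le t<\theta_j$. Integrating over $x<t<\theta_j$ gives $F_j(-x)\le1-F_j(x)$ for $0\le x<\theta_j$. Hence $F(-x)\le1-F(x)$, and $F(-\infty)=0$. The limits of $G,V,W$ follow from their definitions.

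\medskip\noindent\emph{Claim 2: if $\lambda<4$, then $F\not\equiv0$.}
Let $U_j=F_j/V_j$, which takes values in $[0,1]$. The two monotonicity properties of $V_j$ give $V_j(x+h_j)\ge V_j(x-|h_j|)\ge\e^{-\lambda_j|h_j|}V_j(x)$. So by~\eqref{eq:Fj}, for $|x|<\theta_j$,
\[
U_j'(x)=\frac{F_j'(x)}{V_j(x)}-\lambda_jU_j(x)(1-U_j(x))
\ge\e^{-\lambda_j|h_j|}(1-F_j(x))(1-F_j(-x))-\frac{\lambda_j}4 .
\]
If $F\equiv0$, the right side tends to $1-\lambda/4$ locally uniformly. Integrating over $[0,R]$ then gives $1\ge R\,(1-\lambda/4)$ for every $R>0$, which is false when $\lambda<4$.

\medskip
If $\lambda<4$, the two claims show that every subsequential limit gives a centered solution. By Lemma~\ref{lem:unique} these limits all coincide, which proves (a). If $\lambda\ge4$, Claim 1 and Lemma~\ref{lem:unique} show that every subsequential limit is zero, which proves (b). \qed

\end{document}
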